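\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\TH{\tilde{H}}
\def\cS{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand\scalar[2]{\langle #1,\,#2\rangle}

\title{On the Expansion of $\Delta_{e_k}e_n[X]$ in $q,t$-Analogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu, Remmel, Sergel and Xin expanded every Schur coefficient of $\Delta_{e_2}e_n[X]$ positively in $q,t$-analogs and left the case of $\Delta_{e_3}e_n[X]$ open. We give an explicit subtraction-free formula in that case, for all $n$ and all $s_\la[X]$. For every $k$ and for $\la_1=k+1$, we show that the multiplicities of the $q,t$-analogs in $\Delta_{e_k}e_n[X]$ have a subtraction-free rational generating function. We prove that they count the lattice points of a single cone, as Littlewood--Richardson coefficients do, if and only if $k\le 2$. An explicit rule for general $k$ remains open.
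\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

We work with symmetric functions over $\mathbb{Q}(q,t)$ and use plethystic notation. For a cell $c$ of a partition $\rho$, let $a,\ell,a',\ell'$ be its arm, leg, coarm and coleg. Put
\begin{align*}
B_\rho&=\sum_{c\in\rho}q^{a'}t^{\ell'}, &
\Pi_\rho&=\prod_{(a',\ell')\ne(0,0)}(1-q^{a'}t^{\ell'}),\\
T_\rho&=\prod_{c\in\rho}q^{a'}t^{\ell'}, &
w_\rho&=\prod_{c\in\rho}(q^{a}-t^{\ell+1})(t^{\ell}-q^{a+1}).
\end{align*}
The operator $\Delta_f$ multiplies the modified Macdonald polynomial $\TH_\rho[X;q,t]$ by $f[B_\rho]$. We write
\[
[n]=\frac{q^n-t^n}{q-t},\qquad s_{a,b}=s_{(a,b)}[q+t]=(qt)^b[a-b+1].
\]
Let $\cS$ be the $\N$-span of the $s_{a,b}$ with $a\ge b\ge0$. It is closed under products, because
\begin{equation}\label{e-CG}
[x+1][y+1]=\sum_{c=0}^{\min(x,y)}(qt)^c[x+y-2c+1].
\end{equation}
For $k\ge1$ and $\la\vdash n\ge1$, define integers $m^{(k)}_\la(a,b)$ by
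\[
g^{(k)}_\la:=\scalar{\Delta_{e_k}e_n[X]}{s_\la[X]}=\sum_{a\ge b\ge0}m^{(k)}_\la(a,b)\,s_{a,b}.
\]

Haglund, Remmel and Wilson \cite{HRW} conjectured that $g^{(k)}_\la\in\N[q,t]$. This now follows from the Delta theorem \cite{DM,BHMPS} and the Schur positivity of LLT polynomials \cite{GrH}. Those results give no positive description of the numbers $m^{(k)}_\la(a,b)$. Such a description is known for $k=1$ \cite{HRW}. For $k=2$ it was found by Qiu, Remmel, Sergel and Xin \cite{QRSX}, following a conjecture of Garsia. They hoped that their methods would extend to $k\ge3$, but could not split their formula for $k=3$ into positive pieces.

Other known results concern special coefficients or specializations. Lee, Li and Loehr \cite{LLL} treated the higher $q,t$-Catalan polynomials of order at most four, which for $k=3$ are the cases $\la=(4,\dots,4)$. Gorsky, Hawkes, Schilling and Rainbolt \cite{GHSR} treated the generalized $q,t$-Catalan numbers of the same order, and Hawkes \cite{Haw} treated the top degrees of the $q,t$-Catalan polynomials. Romero \cite{Ro} computed $g^{(k)}_\la$ at $q=1$.

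Our goals are to settle the case $k=3$ and to decide which kinds of positive rule survive for larger $k$. We start, as in \cite{QRSX}, from a result of Haglund \cite{Hag}.

\begin{lem}
If $n,d\ge1$ and $f$ is homogeneous of degree $n$, then
\[
\scalar{\Delta_{e_{d-1}}e_n}{f}=\scalar{\Delta_{\omega f}\,e_d}{s_d}.
\]
\end{lem}

Garsia and Haiman \cite{GH} proved that
\[
e_d=\sum_{\rho\vdash d}c_\rho\TH_\rho,\qquad c_\rho=\frac{(1-q)(1-t)B_\rho\Pi_\rho}{w_\rho}.
\]
Since $\scalar{\TH_\rho}{s_d}=1$, we get
\begin{equation}\label{e-g}
g^{(k)}_\la=\sum_{\rho\vdash k+1}c_\rho\,s_{\la'}[B_\rho].
\end{equation}
This vanishes unless $\la_1\le k+1$, which we assume from now on.

For partitions $\mu=(\mu_1,\dots,\mu_r)$ and $\nu=(\nu_1,\dots,\nu_{r+1})$, with zero parts allowed, write $\mu\prec\nu$ if $\nu_i\ge\mu_i\ge\nu_{i+1}$ for all $i$. We regard $\la'$ as having $k+1$ parts. Removing the letter $1$ from $B_\rho$ by the branching rule gives
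\begin{equation}\label{e-L}
g^{(k)}_\la=\sum_{\mu\prec\la'}L_k(\mu),\qquad\text{where}\quad
L_k(\mu)=\sum_{\rho\vdash k+1}c_\rho\,s_\mu[B_\rho-1].
\end{equation}

In Section \ref{s-e2} we introduce a family of polynomials $H(n,j)$ and use it to compress the case $k=2$ into one chain of inequalities. In Section \ref{s-e3} we express $L_3(\mu)$ through products of the same polynomials. This gives the positive formula for $\Delta_{e_3}e_n[X]$ (Theorem \ref{t-e3}).

In Section \ref{s-gf} we take $k$ arbitrary and $\la_1=k+1$. From Haiman's vanishing theorem we deduce that a subtraction-free generating function, like the one found by computer in \cite{QRSX}, always exists (Theorem \ref{t-gf}). We also show that every $GL_2$ plethysm coefficient is one of the numbers $m^{(k)}_\la(a,b)$ (Theorem \ref{t-low}).

In Section \ref{s-cone} we prove that a rule of Littlewood--Richardson type exists exactly when $k\le2$ (Theorem \ref{t-cone}). Finally, Section \ref{s-end} states what is left open.

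\section{The $\Delta_{e_2}$ Case}\label{s-e2}

\subsection{Preliminaries}

Let $\tau$ exchange $q$ and $t$. Following \cite{QRSX}, we use the operator
\[
\partial F=\frac{F-\tau F}{q-t}=\frac{F}{q-t}+\tau\Big(\frac{F}{q-t}\Big).
\]
Let $\cS[q]$ be the set of finite sums $\sum_{j\ge0}q^jS_j$ with $S_j\in\cS$. It is closed under sums and products, and it contains $q^at^b$ whenever $a\ge b\ge0$. We have
\begin{equation}\label{e-partial}
\partial\sum_{j\ge0}q^jS_j=\sum_{j\ge0}[j]\,S_j\in\cS .
\end{equation}
Thus an expression of $F$ as an element of $\cS[q]$, together with \eqref{e-CG}, expands $\partial F$ in $q,t$-analogs without any cancellation.

We write $x_+=\max(x,0)$, and $\chi(A)$ is $1$ or $0$ according as $A$ holds or not. Let $\eta_i=h_i[q^2+t]$, with the usual convention that $h_i=0$ for $i<0$. For $n\ge0$ and $j\in\Z$, define
\[
H(n,j)=\sum_{s=0}^n q^{n-s}\eta_{s+j}.
\]

\begin{lem}\label{l-H}
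We have
\[
H(n,j)=\sum_{i=0}^{n+j}q^{2i}\,t^{(j-i)_+}\big[\min(n,\,n+j-i)+1\big].
\]
In particular, $q^{j_+}H(n,j)\in\cS[q]$.
\end{lem}

\begin{proof}
Expand $\eta_{s+j}=\sum_{i=0}^{s+j}q^{2i}t^{s+j-i}$ and fix $i$. It remains to sum $q^{n-s}t^{s+j-i}$ over $(i-j)_+\le s\le n$. The sum is $t^{j-i}[n+1]$ if $i\le j$, and it is $[n+j-i+1]$ if $j\le i\le n+j$. The last assertion holds because $(j-i)_+\le j_+$.
\end{proof}

\subsection{A formula for $m^{(2)}_\la(a,b)$}

\begin{theo}\label{t-e2}
For $a\ge b\ge0$, the number $m^{(2)}_\la(a,b)$ counts the pairs $(\mu_1,\mu_2)\prec\la'$ such that
\[
\mu_1+2\mu_2\ \le\ a+2b+3\ \le\ 2\mu_1+\mu_2\ \le\ 2a+b+3 .
\]
\end{theo}

\begin{proof}
We have
\[
c_{3}=\frac1{(q-t)(q^2-t)},\qquad c_{21}=\frac{1+q+t}{(q^2-t)(t^2-q)},\qquad c_{111}=\tau c_3 .
\]
As observed in \cite{QRSX}, this gives
\[
L_2(\mu)=\partial\left(\frac{s_\mu[q+q^2]-s_\mu[q+t]}{q^2-t}\right).
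\]
Put $n=\mu_1-\mu_2$ and $j=\mu_2-1$. Since $s_\mu[q+z]=q^{\mu_2}\sum_{s=0}^nq^{n-s}z^{s+\mu_2}$, the quotient equals $q^{j+1}H(n,j)$. By Lemma \ref{l-H},
\[
L_2(\mu)=\sum_{i=0}^{j}(qt)^{j-i}[3i+1][n+1]+\sum_{i=j+1}^{n+j}[j+2i+1][n+j-i+1].
\]
The term with index $i$ has degree $n+2j+i$. So $s_{a,b}$ can occur only for $i=a+b-n-2j$. By \eqref{e-CG}, it occurs once if
\[
j-i\le b\le\min(n+j-i,\ j+2i),
\]
and otherwise not at all. These inequalities and $b\ge0$ already force $0\le i\le n+j$. Substituting the values of $i,j,n$ gives the stated chain. Now apply \eqref{e-L}.
\end{proof}

\section{The $\Delta_{e_3}$ Case}\label{s-e3}

\subsection{A splitting of $L_3(\mu)$}

For partitions of $4$ we have $c_{211}=\tau c_{31}$, $c_{1111}=\tau c_4$, and
\begin{gather*}
c_4=\frac1{(q-t)(q^2-t)(q^3-t)},\qquad
c_{31}=-\frac{1+q+t+q^2}{(q+t)(q-t)^2(q^3-t)},\\
c_{22}=\frac{1-qt}{(q-t)^2(q-t^2)(q^2-t)}.
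\end{gather*}
The denominator $q+t$ has no counterpart when $k=2$. We remove it by splitting off a symmetric term before looking for an expression of the form $\partial F$. For $\mu=(\mu_1,\mu_2,\mu_3)$, put
\[
C_\mu=\frac1{qt}\sum_{\sigma\prec\mu}s_\sigma[q+t]\;h_{|\mu|-|\sigma|-1}[q^2+qt+t^2].
\]
For a partition $\sigma=(N+P,P)$, put
\[
E_{N,P}=\frac{s_\sigma[q^2+q^3]}{(q^2-t)(q^3-t)}
-\frac{(q^2+t)\,s_\sigma[q^2+t]}{t(q-t)(q^3-t)}
+\frac{q\,s_\sigma[t+qt]}{t(q-t)(q^2-t)} .
\]

\begin{lem}\label{l-split}
We have $L_3(\mu)=C_\mu+\partial F_\mu$, where
\[
F_\mu=\sum_{\sigma\prec\mu}q^{|\mu|-|\sigma|}E_{\sigma_1-\sigma_2,\,\sigma_2}.
\]
\end{lem}

\begin{proof}
Let $f_1=s_\mu[q+q^2+q^3]$, $f_2=s_\mu[q+t+q^2]$ and $f_3=s_\mu[q+t+qt]$. Then $\tau f_3=f_3$, and
\[
L_3(\mu)=(1+\tau)(c_4f_1+c_{31}f_2)+c_{22}f_3 .
\]
For $j\ge0$ we have
\[
h_{j-1}[z_1+z_2+z_3]=\sum_{i=1}^3\frac{z_i^{j+1}}{\prod_{l\ne i}(z_i-z_l)} .
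\]
Take $(z_1,z_2,z_3)=(q^2,qt,t^2)$ and use the branching rule. This gives
\[
C_\mu=(1+\tau)\frac{f_2}{t(q+t)(q-t)^2}-\frac{f_3}{qt(q-t)^2}.
\]
We subtract this from $L_3(\mu)$, using the identities
\begin{align*}
\frac{1+q+t+q^2}{q^3-t}+\frac1t&=\frac{(q+t)(q^2+t)}{t(q^3-t)},\\
\frac{1-qt}{(q-t^2)(q^2-t)}+\frac1{qt}&=(1+\tau)\frac{q}{t(q^2-t)}.
\end{align*}
The result is
\[
L_3(\mu)-C_\mu=\partial\left(\frac{f_1}{(q^2-t)(q^3-t)}
-\frac{(q^2+t)f_2}{t(q-t)(q^3-t)}+\frac{qf_3}{t(q-t)(q^2-t)}\right).
\]
The alphabets of $f_1,f_2,f_3$ all contain the letter $q$. Removing it by the branching rule turns the expression in parentheses into $F_\mu$.
\end{proof}

\subsection{The computation of $E_{N,P}$}

For $P\ge0$, define
\[
K_P=\sum_{l=2}^{2P-3}q^{5P-4-2l}\,t^{\lceil l/2\rceil}\big[\lfloor l/2\rfloor\big].
\]
In this sum $5P-4-2l\ge P+2$ and $\lceil l/2\rceil\le P-1$. Hence $K_P\in\cS[q]$.

\begin{lem}\label{l-E}
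For $N,P\ge0$,
\[
E_{N,P}=\sum_{i\ge0}q^{P+i+1}\,\eta_{2P+i-3}\,\eta_{N-i}
+K_P\,\eta_N-\chi(P=0)\,t^{-1}\eta_{N-1}.
\]
\end{lem}

\begin{proof}
We begin with $N=0$. After clearing denominators, $E_{0,0}$ has numerator
\[
t(q-t)-(q^2+t)(q^2-t)+q(q^3-t)=0.
\]
The three Schur functions in $E_{0,P}$ are $q^{5P}$, $(q^2t)^P$ and $(qt^2)^P$. Hence, for $P\ge1$,
\[
E_{0,P}-q^2t\,E_{0,P-1}=\frac{q^{5P-3}-q^{P+1}t^{2P-2}}{q^2-t}=q^{P+1}\eta_{2P-3}.
\]
It follows that $E_{0,P}=\sum_{b\ge0}q^{P+b+1}t^b\,\eta_{2P-2b-3}$. The monomials in the term with index $b$ are
\[
q^{5P-5-2l+b}\,t^{l-b},\qquad 2b\le l\le 2P-3 .
\]
For fixed $l$, their sum over $1\le b\le\lfloor l/2\rfloor$ is the term of $K_P$ with index $l$. Therefore
\begin{equation}\label{e-E0}
E_{0,P}=q^{P+1}\eta_{2P-3}+K_P .
\end{equation}

Next let $R(z)=(1-q^2z)(1-tz)\sum_{N\ge0}E_{N,P}z^N$. From the definition of $E_{N,P}$,
\begin{multline*}
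R(z)=\frac{q^{5P}}{(q^2-t)(q^3-t)}\cdot\frac{1-tz}{1-q^3z}
-\frac{(q^2+t)(q^2t)^P}{t(q-t)(q^3-t)}\\
+\frac{q(qt^2)^P}{t(q-t)(q^2-t)}\cdot\frac{1-q^2z}{1-qtz}.
\end{multline*}
Its constant term is \eqref{e-E0}. For $i\ge1$, the coefficient of $z^i$ is
\[
q^{P+i+1}\,\frac{q^{2(2P+i-2)}-t^{2P+i-2}}{q^2-t}.
\]
This equals $q^{P+i+1}\eta_{2P+i-3}$, except that for $(P,i)=(0,1)$ it equals $-t^{-1}$. Multiplying $R(z)$ by $\sum_N\eta_Nz^N$ proves the lemma.
\end{proof}

\subsection{Formula for $g^{(3)}_\la$}

Recall the classical identity
\begin{equation}\label{e-quad}
h_j[q^2+qt+t^2]=\sum_{0\le i\le j/2}(qt)^{2i}[2j-4i+1].
\end{equation}
The only negative term in Lemma \ref{l-E} will cancel against part of $C_\mu$, namely part of what comes from the term $i=0$ of \eqref{e-quad}.

\begin{theo}\label{t-e3}
For $\mu=(\alpha+\beta+\gamma,\ \beta+\gamma,\ \gamma)$ with $\alpha,\beta,\gamma\ge0$, let
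\begin{align*}
D_\mu&=qt\sum_{\sigma\prec\mu}s_\sigma[q+t]\;h_{|\mu|-|\sigma|-3}[q^2+qt+t^2],\\
G_\mu&=\sum_{m=0}^{\alpha+\beta}q^{\max(m,\beta)+2\gamma+1}\,
H(\alpha,\beta-m)\,H\big(\min(m,\beta),\,m+2\gamma-3\big),\\
G'_\mu&=\sum_{p=0}^{\beta}q^{\beta-p+\gamma}\,H(\alpha,\beta-p)
\Big(K_{\gamma+p}+\chi(\gamma+p\ge1)\,(q^2t)^{\gamma+p-1}\Big).
\end{align*}
Then $L_3(\mu)=D_\mu+\partial G_\mu+\partial G'_\mu$. Every term of $D_\mu$ lies in $\cS$, and every term of $G_\mu$ and $G'_\mu$ lies in $\cS[q]$. Consequently, for all $\la$ with $\la_1\le4$,
\[
\scalar{\Delta_{e_3}e_n[X]}{s_\la[X]}=\sum_{\mu\prec\la'}\big(D_\mu+\partial G_\mu+\partial G'_\mu\big),
\]
and \eqref{e-partial} and \eqref{e-CG} turn this into a subtraction-free expansion in $q,t$-analogs.
\end{theo}

\begin{proof}
The partitions $\sigma\prec\mu$ are $\sigma=(\beta+\gamma+s,\ \gamma+p)$ with $0\le s\le\alpha$ and $0\le p\le\beta$. Write $\sigma=(N+P,P)$. Then
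\[
N=s+\beta-p,\qquad P=\gamma+p,\qquad |\mu|-|\sigma|=(\alpha-s)+(\beta-p+\gamma).
\]
So for fixed $p$ and $i$,
\begin{equation}\label{e-sum}
\sum_{s=0}^\alpha q^{|\mu|-|\sigma|}\eta_{N-i}=q^{\beta-p+\gamma}H(\alpha,\beta-p-i).
\end{equation}
We substitute the three terms of Lemma \ref{l-E} into $F_\mu$.

By \eqref{e-sum}, with $m=p+i$, the first term contributes
\[
q^{\beta+2\gamma+1}\sum_{m\ge0}H(\alpha,\beta-m)\sum_{p=0}^{\min(m,\beta)}q^{m-p}\,\eta_{p+m+2\gamma-3}.
\]
The inner sum is $q^{m-\min(m,\beta)}H(\min(m,\beta),m+2\gamma-3)$. Also $H(\alpha,\beta-m)=0$ for $m>\alpha+\beta$. So this contribution is $G_\mu$.

By \eqref{e-sum} with $i=0$, the second term contributes the part of $G'_\mu$ that involves $K_{\gamma+p}$. The third term contributes $-W$, where
\[
W=t^{-1}\sum_{\sigma\prec\mu,\ \sigma_2=0}q^{|\mu|-|\sigma|}\eta_{\sigma_1-1}.
\]

We now turn to $C_\mu$. Its terms with $|\sigma|=|\mu|$ vanish. For $j\ge1$, identity \eqref{e-quad} gives
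\[
h_{j-1}[q^2+qt+t^2]=\partial(q^{2j-1})+(qt)^2h_{j-3}[q^2+qt+t^2].
\]
Hence
\[
C_\mu=D_\mu+\partial\left(\frac{s_\mu[q+t+q^2]-s_\mu[q+t]}{q^2t}\right).
\]
Remove the letter $q$ from both Schur functions. The expression in parentheses becomes
\[
\sum_{\sigma\prec\mu}q^{|\mu|-|\sigma|}\,\frac{s_\sigma[q^2+t]-s_\sigma[t]}{q^2t}.
\]
If $P=0$, the fraction is $(\eta_N-t^N)/(q^2t)=t^{-1}\eta_{N-1}$. These terms add up to $W$, and they cancel the contribution $-W$ above. If $P\ge1$, the fraction is $(q^2t)^{P-1}\eta_N$. By \eqref{e-sum}, these terms add up to the remaining part of $G'_\mu$. With Lemma \ref{l-split}, this proves the formula for $L_3(\mu)$.

The terms of $D_\mu$ lie in $\cS$ by \eqref{e-quad}. The terms of $G'_\mu$ lie in $\cS[q]$ by Lemma \ref{l-H}, since $K_P\in\cS[q]$. The terms of $G_\mu$ lie in $\cS[q]$ by Lemma \ref{l-H} and the inequality
\[
\max(m,\beta)+2\gamma+1\ \ge\ (\beta-m)_++(m+2\gamma-3)_+ .\qedhere
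\]
\end{proof}

For example, take $\la=(1^4)$. Then $\mu=(\alpha,0,0)$ with $\alpha\le4$, and only $\alpha=3,4$ contribute. We find
\begin{align*}
L_3(3,0,0)&=qt+\partial(q^4),\\
L_3(4,0,0)&=qt\big([2]+[3]\big)+\partial\big(q^4[2]+q^6+q^7+q^5t\big).
\end{align*}
Thus
\[
g^{(3)}_{(1^4)}=[4]+[5]+[6]+[7]+qt\big([1]+[2]+2[3]+[4]\big).
\]

Next take $\la=(4^\gamma)$ with $\gamma\ge1$. The only $\mu$ is $(\gamma,\gamma,\gamma)$, so
\begin{equation}\label{e-rect}
g^{(3)}_{(4^\gamma)}=(qt)^{\gamma+1}h_{\gamma-3}[q^2+qt+t^2]
+\partial\big(q^{2\gamma+1}\eta_{2\gamma-3}+q^\gamma K_\gamma+q^{3\gamma-2}t^{\gamma-1}\big).
\end{equation}
For $\gamma=2$ this is the $q,t$-Catalan polynomial $s_{6,0}+s_{4,1}+s_{3,1}$.

\section{Generating Functions for General $k$}\label{s-gf}

In this section and the next, $d=k+1$ and $\la_1=d$. Then $\nu=\la'-(1^d)$ is an arbitrary partition with at most $d$ parts. We write
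\[
N_k(\nu;a,b)=m^{(k)}_\la(a,b),
\]
and we set $N_k=0$ at all other points of $\Z^{d+2}$.

Let $A=\C[x,y]=\bigoplus_jA_j$, with the natural action of $GL_2$, so that $A_j$ has character $[j+1]$. Let $Z_d$ be the punctual Hilbert scheme. It is the projective variety of ideals $I\subset A$ of colength $d$ supported at the origin. Let $B$ be the tautological bundle on $Z_d$, whose fiber at $I$ is $A/I$, and let $S_\nu$ be the Schur functor. We use two results of Haiman.
\begin{enumerate}
\item For every $l$, the bundle $B^{\otimes l}$ on $Z_d$ has no higher cohomology, and the natural map $A^{\otimes l}\to H^0(Z_d,B^{\otimes l})$ is onto. This is the part invariant under the symmetric group of the vanishing theorem for the zero fiber in \cite{H02}.
\item The equivariant Euler characteristic of $S_\nu B$ on $Z_d$ is $\sum_{\rho\vdash d}c_\rho T_\rho\,s_\nu[B_\rho]$. See \cite{H98,H02}.
\end{enumerate}
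We have $s_{\la'}[B_\rho]=T_\rho s_\nu[B_\rho]$. So by \eqref{e-g}, $g^{(k)}_\la$ is the character of the $GL_2$-module
\[
R_\nu=H^0(Z_d,S_\nu B),
\]
and $R_\nu$ is a quotient of $S_\nu A$. In particular, the inequality $N_k\ge0$ is immediate from Haiman's work. The next theorem says that one finite rule covers all $\nu$ at once.

\begin{theo}\label{t-gf}
For every $k$, the series
\[
\sum_{\nu,a,b}N_k(\nu;a,b)\,u_1^{\nu_1}\cdots u_d^{\nu_d}\,q^at^b
\]
is a finite sum of terms $M_0/\big((1-M_1)\cdots(1-M_r)\big)$, where the $M_i$ are monic monomials.
\end{theo}

\begin{proof}
Let $Y\to Z_d$ be the bundle of complete flags of quotients of $B$. Let $\mathcal L_i$ be the determinant of the universal quotient of rank $i$. By the Borel--Weil theorem,
\[
R_\nu=H^0\Big(Y,\ \bigotimes_{i=1}^d\mathcal L_i^{\,\nu_i-\nu_{i+1}}\Big),\qquad\nu_{d+1}=0 .
\]
The $\mathcal L_i$ are globally generated because $B$ is, and $Y$ is projective. Hence $R=\bigoplus_\nu R_\nu$ is a finitely generated algebra, on which $GL_2$ acts rationally.

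Let $U\subset GL_2$ be a maximal unipotent subgroup. The algebra $R^U$ of highest weight vectors is again finitely generated, by the theorem of Had\v ziev and Grosshans \cite{Gr}. It is graded by $(\nu,a,b)$, and its Hilbert series is the series in the statement.

Present $R^U$ as a quotient of a polynomial ring on homogeneous generators, and pass to an initial ideal. This preserves the Hilbert series. The monomials outside a monomial ideal form a finite disjoint union of sets, each consisting of one monomial times all monomials in some of the variables. Each such set contributes one term of the required form.
\end{proof}

Pad $\nu$ with zeros and cut it into consecutive blocks
\[
\nu^{(0)}=(\nu_1),\qquad \nu^{(1)}=(\nu_2,\nu_3),\qquad \nu^{(2)}=(\nu_4,\nu_5,\nu_6),\qquad\dots
\]

\begin{theo}\label{t-low}
The component of lowest total degree in $g^{(k)}_\la$ is
\[
\prod_{j\ge0}s_{\nu^{(j)}}\big[q^j+q^{j-1}t+\dots+t^j\big].
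\]
\end{theo}

\begin{proof}
The module $S_\nu A$ is the direct sum, over chains of partitions $\emptyset=\kappa^{-1}\subseteq\kappa^0\subseteq\kappa^1\subseteq\cdots$ ending at $\nu$, of the modules $\bigotimes_jS_{\kappa^j/\kappa^{j-1}}A_j$. Such a summand has degree $\sum_{j\ge0}(|\nu|-|\kappa^j|)$. It vanishes unless each $\kappa^j$ has at most $\binom{j+2}2$ rows. So the degree is least exactly when each $\kappa^j$ consists of the first $\binom{j+2}2$ rows of $\nu$. The lowest component of $S_\nu A$ is therefore
\[
V=\bigotimes_jS_{\nu^{(j)}}A_j .
\]
Since $S_\nu A\to R_\nu$ is onto, it suffices to show that this map is injective on $V$.

Write $d=\binom{e+1}2+r$ with $1\le r\le e+1$. For each subspace $J\subset A_e$ of codimension $r$, the ideal $J\oplus A_{e+1}\oplus A_{e+2}\oplus\cdots$ is a point of $Z_d$. On $V$, evaluation at this point is the identity on the factors with $j<e$. On the factor with $j=e$ it is the projection
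\[
S_{\nu^{(e)}}A_e\to S_{\nu^{(e)}}(A_e/J).
\]
The target is nonzero, because $\nu^{(e)}$ has at most $r$ nonzero parts. So the intersection of the kernels over all $J$ is a proper submodule of the irreducible $GL(A_e)$-module $S_{\nu^{(e)}}A_e$. It is therefore zero.
\end{proof}

Given a partition $\kappa$ with at most $j+1$ parts, let $\nu^{(j)}=\kappa$, let all earlier parts of $\nu$ equal $\kappa_1$, and let all later parts be zero. The earlier blocks contribute a power of $qt$. Hence every coefficient of the plethysm $s_\kappa[h_j[q+t]]$ is one of the numbers $m^{(k)}_\la(a,b)$, for each $k\ge\binom{j+2}2-1$. Similar plethysms describe the stable multiplicities in diagonal harmonics; see \cite{Er}.

\section{Lattice Point Rules}\label{s-cone}

By a \emph{cone rule} for $\Delta_{e_k}$ we mean a convex rational polyhedral cone $\mathcal C\subset\mathbb R^r$ together with a linear map $p:\Z^r\to\Z^{d+2}$ such that
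\[
N_k(w)=\#\{x\in\mathcal C\cap\Z^r:\ p(x)=w\}\qquad\text{for all }w\in\Z^{d+2}.
\]
We say that $x$ lies over $p(x)$. Gelfand--Tsetlin patterns give a rule of this kind for Kostka numbers, and hives \cite{KT} give one for Littlewood--Richardson coefficients. Theorem \ref{t-gf} shows that finitely many translated cones always suffice for $N_k$.

\begin{theo}\label{t-cone}
A cone rule for $\Delta_{e_k}$ exists if and only if $k\le2$.
\end{theo}

\begin{proof}
\textbf{Case 1.} $k\le2$.

Since $L_1(m)=[m]$, a cone for $k=1$ is given by $\nu_1\ge a\ge\nu_2\ge0$ and $b=0$. For $k=2$, subtract $1$ from each $\mu_i$ in Theorem \ref{t-e2}. We obtain the cone
\begin{gather*}
\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\nu_3\ge0,\qquad b\ge0,\\
\mu_1+2\mu_2\le a+2b\le2\mu_1+\mu_2\le2a+b,
\end{gather*}
and $p$ is the map that forgets $\mu$.

In the other two cases we suppose that a cone rule exists. We will find a lattice point of $\mathcal C$ over some $w$ with $N_k(w)=0$.

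\textbf{Case 2.} $k=3$.

Abbreviate $((m^4);a,b)$ to $(m;a,b)$. The corresponding multiplicities are given by \eqref{e-rect} with $\gamma=m+1$.
\begin{itemize}
\item For $m=1$ we have $s_{6,0}+s_{4,1}+s_{3,1}$.
\item For $m=2$, the first term of \eqref{e-rect} is $s_{4,4}$.
\item For $m=4$, the component of degree $20$ is
\[
\partial\big(q^{17}t^4+q^{18}t^2[2]\big)=s_{16,4}+s_{17,3}+s_{18,2}.
\]
\end{itemize}
Choose lattice points $x,y,z\in\mathcal C$ over $(1;6,0)$, $(1;4,1)$ and $(2;4,4)$. Both $2x+z$ and $4y$ lie over $(4;16,4)$, where the multiplicity is $1$. So they are equal. Then $z/2=2y-x$ is a lattice point of $\mathcal C$ over $(1;2,2)$. This is impossible, because $s_{2,2}$ does not occur for $m=1$.

\textbf{Case 3.} $k\ge4$.

For $i\ge j\ge0$, put
\[
w(i,j,l)=\big((i,i,i,i,j,0,\dots,0);\ 2i+j+l,\ 2i+j-l\big).
\]
This is linear in $(i,j,l)$. Let $Q=q^2+qt+t^2$. By Theorem \ref{t-low}, $N_k(w(i,j,l))$ is the multiplicity of $(qt)^{i+j-l}[2l+1]$ in $s_{(i,j)}[Q]$. We have
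\begin{gather*}
s_{(1,0)}[Q]=[3],\qquad s_{(1,1)}[Q]=qt[3],\qquad s_{(2,1)}[Q]=qt[5]+(qt)^2[3],\\
s_{(2,0)}[Q]=[5]+(qt)^2,\qquad s_{(2,2)}[Q]=(qt)^2[5]+(qt)^4,\\
s_{(4,2)}[Q]=(qt)^2[9]+(qt)^3[7]+2(qt)^4[5]+(qt)^6.
\end{gather*}
So we may choose lattice points $x_1,x_2,y_1,y_2,z\in\mathcal C$ over
\[
w(1,0,1),\quad w(1,1,1),\quad w(2,0,0),\quad w(2,2,0),\quad w(2,1,1),
\]
respectively. The three points $2z$, $2x_1+y_2$ and $2x_2+y_1$ all lie over $w(4,2,2)$, where the multiplicity is $2$. Thus two of them coincide. It follows that one of $y_1/2$, $y_2/2$ and $(y_1+y_2)/2$ is a lattice point. These points of $\mathcal C$ lie over $w(1,0,0)$, $w(1,1,0)$ and $w(2,1,0)$. All three multiplicities are $0$, which is a contradiction.
\end{proof}

For larger $k$, polytopes fail even along a single ray. The following argument transports an example of Kahle and Micha\l ek \cite{KM} by means of Theorem \ref{t-low}.

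\begin{theo}
Let $k\ge6$ and $\nu=(4^7)$. There is no rational polytope $\mathcal P$ such that $s\mathcal P$ contains exactly $N_k(s\nu;23s,21s)$ lattice points for every $s\ge1$.
\end{theo}

\begin{proof}
Call this number $\phi(s)$. The blocks of $s\nu$ with $j\le2$ contribute $(qt)^{16s}$ in Theorem \ref{t-low}. So $\phi(s)$ is the multiplicity of $s_{7s,5s}$ in $h_{4s}[q^3+q^2t+qt^2+t^3]$. Equivalently, it is the dimension of the space of covariants of the binary cubic of degree $4s$ and order $2s$.

The covariants have the classical basis $f_1^{\,i}f_2^{\,j}f_3^{\,\epsilon}f_4^{\,c}$ with $\epsilon\in\{0,1\}$. Here $f_1,\dots,f_4$ have degree and order $(1,3)$, $(2,2)$, $(3,3)$ and $(4,0)$. The conditions on the exponents are $3(i+\epsilon)+2j=2s$ and $2c=s+i$. They force $i\equiv\epsilon\equiv s\pmod 2$, and counting the solutions gives
\[
\phi(s)=\lfloor s/3\rfloor+\chi(s\text{ is even}).
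\]
This quasi-polynomial has $\phi(-1)=-1$ and $\phi(1)=0$. By Ehrhart--Macdonald reciprocity, $\mathcal P$ would have a lattice point in its relative interior while having no lattice points at all.
\end{proof}

\section{The General $\Delta_{e_k}$ Case}\label{s-end}

We have not found an explicit positive rule for $k\ge4$. Theorem \ref{t-gf} is an existence statement, and it covers only $\la_1=k+1$.

The results above constrain what such a rule can look like. By Theorem \ref{t-cone}, it cannot be a single homogeneous system of linear inequalities, as it is for $k=2$. By Theorem \ref{t-low}, a rule for all $k$ must contain a rule for all $GL_2$ plethysms. In particular, it must give a combinatorial proof that the Gaussian coefficients are unimodal, as O'Hara's construction \cite{OH} does.

\end{document}
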